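\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Global smooth perfectness]{Global smooth perfectness and a
Milnor--Wood inequality for spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many commutators are needed to represent diffeomorphisms of an
odd dimensional sphere $S^n$, $n\geq3$, if the factors have to depend smoothly
on $q$ parameters. The answer is $q/(4n-4)$, with an error of at most $6$. In
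particular no fixed number of commutators admits a global smooth choice. The
lower bound comes from a cohomological relation which holds even for
homeomorphisms. The same relation gives a Milnor--Wood inequality, with the sharp
constant $2g-2$, for flat topological sphere bundles with fibers of any odd
dimension.
\end{abstract}

\subjclass{58D05, 57S05, 57R20}

\maketitle

\section{Introduction}

A diffeomorphism of a closed manifold which is isotopic to the identity can be
written as
\[
f=[g_1,h_1]\cdots[g_N,h_N].
\]
Haller and Teichmann \cite{HT} asked how large $N$ has to be, and whether the
factors may be taken to depend smoothly on $f$. Their leading examples were the
odd dimensional spheres. Each question now has an answer. Four commutators
suffice on a sphere, by Burago, Ivanov and Polterovich \cite{BIP}, see also
Tsuboi \cite{Ts}. Near the identity four commutators can be chosen smoothly, by
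Haller, Rybicki and Teichmann \cite{HRT}. These results leave open whether a
uniform bound and a smooth choice can be had together, away from the identity.

We shall show that they cannot, and compute what smoothness costs. Let $n\geq3$
be odd and let $B$ be a closed manifold of dimension $q$. The least $N$ for which
every null-homotopic smooth family $f:B\to\Diff(S^n)$ is a product of $N$
commutators of such families satisfies (Theorem~\ref{width})
\[
\frac{q}{4(n-1)}-\frac14\;\leq\;N\;\leq\;\frac{q}{4(n-1)}+6 .
\]

On the circle, lower bounds for the number of commutators come from the
inequality of Milnor \cite{Mi} and Wood \cite{Wo}. Ghys asked whether it extends
to flat $S^3$-bundles. Monod and Nariman \cite{MN} showed that it does not in the
sense of bounded cohomology, see also \cite{FMN}. We find that it does extend in
another form, with the same constant. Let $L$ be a plane bundle of Euler number
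$d$ over a surface of genus $g\geq1$, and let $V$ be an oriented bundle of rank
$n-1$ over a second space, with $e(V)^{12g-7}\neq0$ rationally. If the sphere
bundle of $L\oplus V$ is flat as a topological bundle, then $|d|\leq2g-2$, and
this is sharp (Theorem~\ref{MW} and Corollary~\ref{asph}).

Both inequalities come from one relation in equivariant cohomology
(Theorem~\ref{relation}). We attach to a product of $N$ commutators the polygon
traced by a base point, and stratify according to the sides which collapse. The
non-degenerate polygons form the open string configuration spaces which Farber
\cite{Fa} studied for billiards. The use of a stratification whose Gysin
sequences split follows Atiyah and Bott \cite{AB}, and the relation is analogous
to Mumford's relations for compact groups. Our lower bound concerns odd spheres
and the manifolds they cover. We do not settle the question for other manifolds,
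and we do not determine the additive constant.

\section{Chains and Broken Geodesics}

Throughout, $n\geq3$ and $x,y\in S^n$ are fixed orthogonal unit vectors. A
\emph{chain} of length $m$ is a sequence $(p_0,\dots,p_m)$ in $S^n$ with $p_0=x$
and $p_j\neq p_{j-1}$ for all $j$. The space $C_m$ of chains is an iterated
$\R^n$-bundle, hence a contractible manifold. We put
\[
C_m'=\{c\in C_m: p_m\neq y\}.
\]
The substitution $q_j=(-1)^jp_j$ identifies $C_m$ with the space $Q_m$ of
sequences $(q_0,\dots,q_m)$ with $q_0=x$ and $q_j\neq-q_{j-1}$.

Let $\Omega$ be the contractible space of continuous paths in $S^n$ starting at
$x$. For $p'\neq-p$ let $\overline{pp'}$ be the shortest geodesic from $p$ to
$p'$. Concatenating the geodesics $\overline{q_{j-1}q_j}$ gives a map
$T:Q_m\to\Omega$ which preserves end points. We suppress the fixed
reparametrizations that occur in concatenations. The subspaces of $Q_m$ and
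$\Omega$ with end point $z$ are denoted by $Q_m(z)$ and $\Omega(z)$. The latter
is homotopy equivalent to the loop space of $S^n$.

The following lemma is a form of the classical Morse theory of the loop space,
compare \cite[Theorem~8]{Fa}.

\begin{lemma}\label{loops}
Let $z\neq\pm x$ and $m\geq1$. Then $Q_m(z)$ is simply connected and has no
homology above degree $(m-1)(n-1)$. The map $T:Q_m(z)\to\Omega(z)$ is an
isomorphism on integral homology in degrees less than $m(n-1)$. In particular it
is $(m(n-1)-1)$-connected.
\end{lemma}

\begin{proof}
The space $Q_1(z)$ is a point and $\Omega(z)$ is $(n-2)$-connected, which gives
the case $m=1$. The end point map is a submersion on $Q_m$ and a fiber bundle on
$\Omega$, and both spaces are contractible. So the Thom isomorphism gives
\[
\tilde H_i(Q_m\setminus Q_m(z))\cong H_{i+1}(Q_m,Q_m\setminus Q_m(z))
\cong H_{i-n+1}(Q_m(z)),
\]
and likewise for $\Omega$. These isomorphisms commute with $T$, because both Thom
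classes are pulled back from $S^n$. Appending the geodesic to $-z$ identifies
$Q_m\setminus Q_m(z)$ with $Q_{m+1}(-z)$, and is a homotopy equivalence
$\Omega\setminus\Omega(z)\to\Omega(-z)$. The statements on homology follow by
induction. Finally $Q_{m+1}(-z)$ is simply connected, being the complement of a
closed submanifold of codimension $n\geq3$ in $Q_m$.
\end{proof}

We shall also need a version with moving end point.

\begin{lemma}\label{short}
Let $X$ be a finite polyhedron of dimension at most $q$ and let
$m\geq\lfloor q/(n-1)\rfloor+4$. Every map $\gamma:X\to\Omega$ is homotopic, with
end points fixed, to $T\circ c$ for some map $c:X\to Q_m$.
\end{lemma}

\begin{proof}
Put $k=\lfloor q/(n-1)\rfloor+1$, so that $q\leq k(n-1)-1$, and put $y'=-y$. Let
$p:X\to S^n$ be the end point of $\gamma$. Write $X$ as a union of subpolyhedra
$X_1$ and $X_2$ such that $p\neq y'$ on $X_1$ and $p\neq y$ on $X_2$. Let $X_0$
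be their intersection.

By Lemma~\ref{loops} the map $\gamma\cdot\overline{py}:X_1\to\Omega(y)$ factors
up to homotopy through $Q_k(y)$. Appending $\overline{yp}$, we get a map
$c_1:X_1\to Q_{k+1}$ and a homotopy $\gamma\simeq Tc_1$ over $X_1$ with end
points fixed. Over $X_0$ it gives a homotopy
$\gamma\cdot\overline{py'}\simeq T(c_1,y')$. By Lemma~\ref{loops} again,
$(c_1,y')$ extends from $X_0$ to a map $c_2:X_2\to Q_{k+2}(y')$ in such a way
that this homotopy extends to a homotopy $\gamma\cdot\overline{py'}\simeq Tc_2$
over $X_2$.

The spaces $S^n\setminus\{-p\}$ are the contractible fibers of a bundle over $X$.
So there is a map $z:X\to S^n$ with $z\neq-p$ everywhere and $z=y'$ on $X_2$.
Define $c:X\to Q_{k+3}$ to be $(c_1,z,p)$ on $X_1$ and $(c_2,p)$ on $X_2$. Then
$\gamma\simeq\gamma\cdot\overline{pz}\cdot\overline{zp}$, and the two homotopies
above fit together to deform the latter map to $Tc$. For $m>k+3$ repeat the last
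point.
\end{proof}

\section{The Relation Theorem}

Let $G$ be the path component of the identity $e$ in $\Homeo(S^n)$ or in
$\Diff(S^n)$. We write $\ev(g)=gx$ and denote the stabilizer of $x$ by $G_x$.
With $[g,h]=ghg^{-1}h^{-1}$ we consider
\[
w:G^{2N}\to G,\qquad w(g_1,h_1,\dots,g_N,h_N)=[g_1,h_1]\cdots[g_N,h_N].
\]
This word has $4N$ letters. Let $w_j$ be the product of the first $j$ of them and
put $p_j=w_jx$. Then $p_j=p_{j-1}$ if and only if the $j^{\text{th}}$ letter
fixes $x$. For $I\subseteq\{1,\dots,2N\}$ let $S_I\subseteq G^{2N}$ consist of
the tuples in which precisely the entries with index in $I$ fix $x$. Deleting the
consecutive repetitions from $(p_0,\dots,p_{4N})$ gives a map
\[
\pi_I:S_I\to C_{4N-2|I|}.
\]
The last point of this chain is $wx$.

\begin{lemma}\label{pairing}
The map $\pi_I$ is a trivial fiber bundle with non-empty fiber.
\end{lemma}

\begin{proof}
We use the side pairings of the polygon as coordinates. Let $[g,h]$ be the
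$i^{\text{th}}$ commutator and $u=w_{4i-4}$, and abbreviate
$p_{4i-4},\dots,p_{4i}$ to $r_0,\dots,r_4$. The elements
\[
A_i=u\,ghg^{-1}u^{-1},\qquad A_i'=u\,(gh)g^{-1}(gh)^{-1}u^{-1}
\]
satisfy
\begin{equation}\label{sides}
A_i(r_0,r_1)=(r_3,r_2),\qquad A_i'(r_1,r_2)=(r_4,r_3).
\end{equation}
We have $ugu^{-1}=A_i^{-1}(A_i')^{-1}A_i$ and $h=g^{-1}u^{-1}A_iug$. By induction
on $i$, passing to the $A_i$ and $A_i'$ is therefore a homeomorphism of $G^{2N}$.
Moreover \eqref{sides} determines $r_3,r_2,r_1,r_4$ successively from $r_0$,
$A_i$ and $A_i'$. So $G^{2N}$ is homeomorphic to the space of all
$(A_i,A_i',p_j)$ which satisfy $p_0=x$ and \eqref{sides} for every $i$.

Prescribe the $p_j$, with the repetitions dictated by $I$. Then each equation in
\eqref{sides} involves one unknown, and its two pairs lie either both on the
diagonal of $S^n\times S^n$ or both off it. The group $G$ acts transitively and
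with local sections on the diagonal and on its complement. Hence $\pi_I$ is a
fiber product of $2N$ locally trivial bundles with non-empty fibers. Its base is
a contractible manifold.
\end{proof}

For the rest of this section $n$ is odd and $G$ is the group of homeomorphisms.
Regard $S^n$ as the unit sphere of $\R^2\oplus\R^{n-1}$, with $x$ and $y$ the
standard basis of $\R^2$. The group $K=\SO(n-1)$ acts on $S^n$ and fixes the
circle $S^1\subset\R^2$. It commutes with the rotations $R_\theta$ of the first
summand. We let $K$ act on $G$ by conjugation. Then $\ev$, $w$ and $\pi_I$ are
equivariant.

All cohomology has rational coefficients, and $H_K^*$ denotes Borel equivariant
cohomology. The ring $H^*_K(\mathrm{pt})$ is a polynomial ring in even degrees.
It contains the Euler class $\tau\neq0$ of $\R^{n-1}$. For $z\in S^1$ let
$t_z\in H^n_K(S^n,S^n\setminus\{z\})$ be the Thom class. Its image
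$\omega\in H_K^n(S^n)$ does not depend on $z$, since $H_K^n(\mathrm{pt})=0$. We
put $\psi=\ev^*\omega\in H^n_K(G)$ and write $\psi_1,\dots,\psi_{2N}$ for the
pullbacks of $\psi$ under the projections $G^{2N}\to G$.

\begin{definition}
Let $\Phi:Z\to S^n$ be an equivariant map and $Z'=Z\setminus\Phi^{-1}(y)$. A
\emph{linking class} for $\Phi$ is a class $a\in H_K^{n-1}(Z')$ whose coboundary
is $\Phi^*t_y\in H^n_K(Z,Z')$.
\end{definition}

A linking class exists if and only if $\Phi^*\omega=0$, and two of them differ by
the restriction of a class on $Z$. Linking classes pull back under equivariant
maps over $S^n$.

\begin{theorem}\label{relation}
Let $W\subset G^{2N}$ be the open set on which $wx\neq y$. There is a linking
class $\alpha\in H_K^{n-1}(W)$ for $\ev\circ w$ which vanishes at the fixed point
$(e,\dots,e)$, and for which
\[
\prod_{j=-2N}^{2N}(\alpha-j\tau)
\]
lies in the ideal of $H^*_K(W)$ generated by $\psi_1,\dots,\psi_{2N}$. In
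particular $\alpha^{4N+1}$ lies in the corresponding ideal of the ordinary
cohomology $H^*(W)$.
\end{theorem}

We prepare the proof with three lemmas.

\begin{lemma}\label{cross}
Let $a$ be a linking class for $\Phi:Z\to S^n$. Let $P$ be a $K$-space and
$F:P\times[0,1]\to Z$ an equivariant homotopy whose ends $F_0$ and $F_1$ map into
$Z'$. Suppose that $\Phi\circ F$ is equivariantly homotopic, with fixed ends, to
a path in $S^1$ which is independent of the point of $P$ and has intersection
number $d$ with $y$. Then $F_1^*a-F_0^*a=d\tau$.
\end{lemma}

\begin{proof}
Under the suspension isomorphism
$H_K^{n-1}(P)\cong H^n_K(P\times[0,1],P\times\{0,1\})$ the class $F_1^*a-F_0^*a$
corresponds to $(\Phi\circ F)^*t_y$. The normal bundle of $S^1$ in $S^n$ is
$S^1\times\R^{n-1}$, so $t_y$ restricts on $S^1$ to $\tau$ times the Thom class
of $y$ in $S^1$. We orient $\R^{n-1}$ so that the universal sign is $+$.
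\end{proof}

Fix $0<\varepsilon<\pi$ and let
$c_0=\pi_\emptyset(R_\varepsilon,\dots,R_\varepsilon)$. This is a fixed point of
$K$ in $C'_{4N}$.

\begin{lemma}\label{chains}
The map $p_m:C_m\to S^n$ has a linking class $a$, and in ordinary cohomology
$H^*(C_m')=\Q[a]/(a^{m+1})$. If $m=4N$ and $a$ is normalized to vanish at $c_0$,
then $\prod_{j=-2N}^{2N}(a-j\tau)=0$ in $H_K^*(C'_{4N})$.
\end{lemma}

\begin{proof}
The class exists because $H^n_K(C_m)=H^n_K(\mathrm{pt})=0$. The case $m=0$ is
trivial. For $m\geq1$ the class $a$ is non-zero in ordinary cohomology, since its
coboundary is the Thom class of the non-empty submanifold $\{p_m=y\}$. We have
$C_m'\cong Q_{m+1}((-1)^{m+1}y)$. The rational cohomology of the loop space of an
odd sphere $S^n$ is a polynomial ring on one generator of degree $n-1$. So
Lemma~\ref{loops} gives $H^*(C_m')=\Q[a]/(a^{m+1})$.

By the Leray--Hirsch theorem $1,a,\dots,a^m$ is a basis of $H^*_K(C_m')$ over
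$H_K^*(\mathrm{pt})$. Hence $a$ satisfies a monic equation of degree $m+1$ over
this integral domain. The value of $a$ at any fixed point of $K$ is a root.

The fixed points in $C_m$ are the chains in $S^1$. The counterclockwise angles
$\theta_j$ from $p_{j-1}$ to $p_j$ identify them with the points of
$(0,2\pi)^m$. The condition $p_m=y$ defines the $m$ parallel hyperplanes
\[
\theta_1+\dots+\theta_m=\tfrac\pi2+2\pi l,\qquad 0\leq l<m.
\]
By Lemma~\ref{cross} the value of $a$ increases by $\tau$ across each of them.
For $c_0$ every commutator contributes the angles
$\varepsilon,\varepsilon,2\pi-\varepsilon,2\pi-\varepsilon$. The total angle is
$4\pi N$, so there are $2N$ hyperplanes on either side of $c_0$. This gives the
$4N+1$ distinct roots $j\tau$, $|j|\leq2N$, and they determine the equation.
\end{proof}

\begin{lemma}\label{onto}
We have $w^*\psi=0$, and the restriction $H^*_K(G^{2N})\to H^*_K(S_I)$ is onto
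for every $I$.
\end{lemma}

\begin{proof}
The classes $1$ and $\omega$ form a basis of $H^*_K(G\times S^n)$ over
$H^*_K(G)$. So the action $G\times S^n\to S^n$ pulls $\omega$ back to $b+\omega$
for some $b\in H^n_K(G)$. Restriction to $G\times\{x\}$ shows that $b=\psi$. Thus
$(uv)^*\psi=u^*\psi+v^*\psi$ for any two equivariant maps $u,v$ into $G$. This
gives $w^*\psi=0$.

For $p\in S^n$ let $\rho_p$ be the reflection in $p^\perp$ and put
$s(p)=\rho_p\rho_x$. The map $s:S^n\to G$ is equivariant, with $s(x)=e$ and
$s(y)x=-x$. Since $n$ is odd, $\ev\circ s$ has degree two. The equivariant map
\[
\mu:S^n\times G_x\to G,\qquad \mu(p,g)=s(p)g,
\]
is a bundle map over $\ev\circ s$ and a homeomorphism on each fiber. So $\mu$ is
a rational homology equivalence, and $\mu^{2N}$ induces an isomorphism on
$H^*_K$.

Rotations along shortest geodesics trivialize $\ev$ equivariantly over
$S^n\setminus\{x\}$. So $G\setminus G_x$ has $s(y)G_x$ as an equivariant
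deformation retract. Consequently $\mu^{2N}$ maps $\{v\}\times G_x^{2N}$
homeomorphically onto an equivariant deformation retract of $S_I$, where $v_i=x$
for $i\in I$ and $v_i=y$ otherwise. Since $v$ is fixed by $K$, the subspace
$\{v\}\times G_x^{2N}$ is an equivariant retract of $(S^n\times G_x)^{2N}$. So
restriction to it is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relation}]
By Lemma~\ref{onto} there is a linking class $\alpha$ for $\ev\circ w$. Put
$W_I=W\cap S_I=\pi_I^{-1}(C_m')$, where $m=4N-2|I|$, and let
$a_I\in H^{n-1}_K(W_I)$ be the pullback of the class $a$ of Lemma~\ref{chains}.
For $I=\emptyset$ we take the normalized class. Both $a_I$ and $\alpha|_{W_I}$
are linking classes for the restriction of $\ev\circ w$ to $S_I$. So their
difference extends to $S_I$, and by Lemma~\ref{onto} to $G^{2N}$. In particular
we may choose $\alpha$ so that $\alpha|_{W_\emptyset}=a_\emptyset$. Then $\alpha$
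vanishes at $(R_\varepsilon,\dots,R_\varepsilon)$. It also vanishes at
$(e,\dots,e)$, because the tuples $(R_\theta,\dots,R_\theta)$ form a path of
fixed points in $W$.

Next we show that $H^*_K(W)\to H^*_K(W_I)$ is onto. By Lemma~\ref{pairing} the
inclusion $W_I\to S_I$ has homotopy fiber $C_m'$, and so has the induced map of
Borel constructions. By Lemma~\ref{chains} and the Leray--Hirsch theorem,
$H^*_K(W_I)$ is generated as a ring by $a_I$ and the image of $H^*_K(S_I)$. We
have seen that all these classes extend to $W$.

Let $U_k$ be the union of the $W_I$ with $|I|\leq k$. It is open in $W$, and
$U_k\setminus U_{k-1}$ is the disjoint union of the sets $W_I$ with $|I|=k$, each
of which is closed in $U_k$. Trivializing $\ev$ over $S^n\setminus\{-x\}$
identifies a neighborhood of $S_I$ equivariantly with $S_I\times(\R^n)^I$. By
excision and the Thom isomorphism,
\[
H_K^*(U_k,U_{k-1})\cong\bigoplus_{|I|=k}H_K^{*-nk}(W_I).
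\]
The Thom class of $W_I$ is the product of the pullbacks of $t_x$ by the entries
in $I$, so its image in $H^*_K(U_k)$ is $\psi_I=\prod_{i\in I}\psi_i$. Suppose
that $\beta\in H^*_K(W)$ vanishes on $U_{k-1}$, where $k\geq1$. By the exact
sequence of the pair and the previous paragraph, there are classes
$b_I\in H^*_K(W)$ such that $\beta-\sum_{|I|=k}b_I\psi_I$ vanishes on $U_k$.

By induction on $k$, every class on $W=U_{2N}$ which vanishes on
$U_0=W_\emptyset$ lies in the ideal generated by the $\psi_i$. By
Lemma~\ref{chains} this applies to $\prod_j(\alpha-j\tau)$. The last statement
follows since $\tau$ maps to zero in ordinary cohomology.
\end{proof}

\section{Commutator Width of fiber-preserving Diffeomorphisms}

By the exponential law, smooth families of diffeomorphisms of $S^n$ parametrized
by $B$ are the same as diffeomorphisms of $B\times S^n$ which preserve each
fiber. Such groups were used in \cite{HT}. For boundedness questions on bundle
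diffeomorphism groups over the circle see \cite{FY}.

\begin{definition}
For a closed manifold $B$ let $\mathcal G(B)$ be the group of smooth maps
$B\to\Diff(S^n)$ which are smoothly homotopic to the constant map $e$. Its
\emph{commutator width} $\cw\mathcal G(B)$ is the least $N$ such that each of its
elements is a product of $N$ commutators.
\end{definition}

\begin{theorem}\label{width}
Let $n\geq3$ be odd and let $B$ be a closed manifold of dimension $q$. Then
\[
\frac{q}{4(n-1)}-\frac14\;\leq\;\cw\mathcal G(B)\;\leq\;\frac{q}{4(n-1)}+6 .
\]
The lower bound persists if the entries of the commutators are allowed to be
arbitrary continuous maps from $B$ to the identity component of $\Homeo(S^n)$.
The upper bound holds for even $n\geq4$ as well.
\end{theorem}

The upper bound uses two known results. The first is due to Rybicki \cite{Ry}:
on a foliated manifold, the group of time one maps of compactly supported smooth
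leaf preserving isotopies is perfect. For the product foliations needed here this
also follows from \cite{HRT}. The second is \cite[Theorem~2.2]{BIP}: if $H$ is a
subgroup of a group $\mathcal G$, and the subgroups $\sigma^iH\sigma^{-i}$,
$i\geq0$, commute pairwise for some $\sigma\in\mathcal G$, then every element of
$[H,H]$ is a product of two commutators in $\mathcal G$. They give a parametrized
form of the argument of \cite{BIP} for spheres.

\begin{lemma}\label{four}
Let $k_t\in\mathcal G(B)$ be a smooth path with $k_0=e$, and suppose that
$k_t(b)x\neq y$ for all $t\in[0,1]$ and $b\in B$. Then $k_1$ is a product of four
commutators in $\mathcal G(B)$.
\end{lemma}

\begin{proof}
Choose a smooth function $\chi$ on $S^n$ which vanishes near $y$ and equals $1$
near the compact set of all points $k_t(b)x$. Multiply the time dependent vector
field which generates $k_t$ by $\chi$, and let $l_t$ be the resulting isotopy. By
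compactness $l_t=k_t$ on a fixed neighborhood of $x$. So each of the isotopies
$l_t$ and $l_t^{-1}k_t$ has compact support in a set $B\times U$, where $U$ is an
open round ball whose closure is not all of $S^n$.

The group $H$ of time one maps of such isotopies is perfect by \cite{Ry}. There
is a conformal map $\sigma$ of $S^n$, isotopic to the identity, for which the
balls $\sigma^i(U)$ are pairwise disjoint. By \cite{BIP} each of $l_1$ and
$l_1^{-1}k_1$ is a product of two commutators.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $G$ be the identity component of $\Diff(S^n)$, and let $N$ be the least
integer with $4N\geq\lfloor q/(n-1)\rfloor+4$. By Lemma~\ref{pairing} the map
$\pi_\emptyset$ has a continuous section $\sigma_1:Q_{4N}\cong C_{4N}\to G^{2N}$.
As $4N$ is even, $w(\sigma_1(c))x$ is the end point of $Tc$. Since $Q_{4N}$ is
contractible, there is a homotopy $\sigma_t$ from $\sigma_0=(e,\dots,e)$ to
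$\sigma_1$. The map which sends $c$ to the path $t\mapsto w(\sigma_t(c))x$ is
homotopic to $T$ with end points fixed. Indeed, both are sections of the pullback
of $\Omega\to S^n$ to $Q_{4N}$, and this fibration has a contractible base and
connected fibers.

Let $f\in\mathcal G(B)$ and choose a path $f_t$ from $e$ to $f$. By
Lemma~\ref{short} the family of paths $t\mapsto f_tx$ is homotopic, with end
points fixed, to $T\circ c$ for some $c:B\to Q_{4N}$. Put
$v_t=w\circ\sigma_t\circ c:B\to G$. Then $t\mapsto f_tx$ and $t\mapsto v_tx$ are
homotopic with end points fixed.

Follow $v_t$ backwards and then $f_t$. This is a path from $v_1$ to $f$ whose
image under $\ev$ is homotopic, with end points fixed, to the constant path at
$fx$. Lifting this homotopy through the fibration $\ev:G\to S^n$ gives a path
$\lambda_t$ from $v_1$ to $f$ with $\lambda_tx=fx=v_1x$. So $v_1^{-1}\lambda_t$
joins $e$ to $v_1^{-1}f$ through maps $B\to G_x$.

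Now replace $\sigma_1\circ c$ by a sufficiently close smooth map
$\sigma':B\to G^{2N}$. Its components are null-homotopic, so they lie in
$\mathcal G(B)$. The smooth map $k=(w\circ\sigma')^{-1}f$ is homotopic to $e$
within the open set $\{g\in G:gx\neq y\}$, and by approximation the homotopy can
be taken smooth. By Lemma~\ref{four}, $f=(w\circ\sigma')k$ is a product of $N+4$
commutators. Finally $N+4\leq\frac14(\frac q{n-1}+7)+4<\frac q{4(n-1)}+6$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $m=\lfloor(q-1)/(n-1)\rfloor$, so that $m\geq q/(n-1)-1$. We may assume
$m\geq1$. A product of spheres embeds as a hypersurface in Euclidean space. So
$Y=(S^{n-1})^m$ embeds in a closed disk $D\subset\R^q$.

Let $Y\to\Omega(x)$ be the loop product of $m$ copies of a generator
$S^{n-1}\to\Omega(x)$ of $\pi_{n-1}$. Let $u\in H^{n-1}(Y)$ be the pullback of
the class on $\Omega(x)$ whose coboundary in $H^n(\Omega,\Omega(x))$ is the
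pullback of $t_y$. Up to signs, $u$ is the sum of the fundamental classes of the
factors. Since $n-1$ is even, $u^m\neq0$.

As $\Omega$ is contractible, the map $Y\to\Omega(x)$ extends to $\R^q\to\Omega$.
Let $\Phi:\R^q\to S^n$ be a smooth approximation of its end point map. Then
$y\notin\Phi(Y)$, and $\Phi^*t_y\in H^n(D,Y)$ is the coboundary of $u$. Lift
$\Phi$ to a smooth map $\tilde f:\R^q\to\SO(n+1)$ with $\tilde fx=\Phi$. Embed
$D$ in $B$ and choose a smooth map $r:B\to\R^q$ which is the identity on $D$.
Then $f=\tilde f\circ r$ lies in $\mathcal G(B)$.

Let $G$ be the identity component of $\Homeo(S^n)$ and suppose that $f=w\circ F$
for a continuous map $F:B\to G^{2N}$. Then $F$ maps $(D,Y)$ to $(G^{2N},W)$. The
classes $F^*\alpha$ and $u$ in $H^{n-1}(Y)$ have the same coboundary, so they are
equal. The classes $F^*\psi_i$ vanish on $Y$, because they extend to $D$.
Theorem~\ref{relation} now gives $u^{4N+1}=0$. Hence $m\leq4N$.
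\end{proof}

\begin{remark}\label{forms}
The lower bound also holds for families of diffeomorphisms of any closed manifold
$M$ whose universal cover is homeomorphic to $S^n$. In the construction of $\Phi$
replace $x$ by a point whose orbit under the deck group misses $y$. Lift the
projection of $\Phi$ through the evaluation fibration of $\Diff(M)$, and smooth
the result. Over $D$ all the families involved lift to $\Homeo(S^n)$. The product
of the lifted commutators then sends $x$ to $\Phi$ composed with a deck
transformation. This changes $u$ at most by a sign.
\end{remark}

\section{Applications}

From now on $n\geq3$ is odd. Theorem~\ref{width} shows that the local smooth
right inverses of \cite{HT} and \cite{HRT} have no global counterpart, even if
the factors may depend on an isotopy from $e$ to $f$.

\begin{corollary}
Let $\mathcal I$ be the space of smooth isotopies $(f_t)_{0\leq t\leq1}$ of $S^n$
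with $f_0=e$, and let $G$ be the identity component of $\Homeo(S^n)$. For no $N$
is there a continuous map $S:\mathcal I\to G^{2N}$ with $w(S(f))=f_1$ for all
$f\in\mathcal I$.
\end{corollary}

\begin{proof}
Every element of $\mathcal G(B)$ lifts to a map $B\to\mathcal I$. Composing with
$S$ would contradict Theorem~\ref{width} when $\dim B$ is large.
\end{proof}

\begin{example}
Smooth $q$-parameter families of diffeomorphisms of $S^3$ need between $(q-1)/8$
and $q/8+6$ commutators. By Remark~\ref{forms} the lower bound also holds for
$\SO(3)$, for three dimensional lens spaces and for the Poincar\'e sphere.
\end{example}

We turn to flat bundles. Let $\Sigma_g$ be the closed oriented surface of genus
$g\geq1$ and let $Y$ be a connected finite complex. A topological sphere bundle
over $\Sigma_g\times Y$ is \emph{flat along $\Sigma_g$} if it is isomorphic to
$(\tilde\Sigma_g\times E_0)/\pi_1(\Sigma_g)$, where $E_0\to Y$ is a sphere bundle
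on which $\pi_1(\Sigma_g)$ acts by bundle automorphisms over the identity of $Y$.
Every bundle which is flat, with holonomy in $\Homeo(S^n)$, is flat along
$\Sigma_g$. Let $L_d\to\Sigma_g$ be the oriented plane bundle with Euler number
$d$.

\begin{theorem}\label{MW}
Let $V\to Y$ be an oriented vector bundle of even rank $n-1$ such that
$e(V)^{12g-7}\neq0$ in $H^*(Y;\Q)$. The $S^n$-bundle $S(L_d\oplus V)$ over
$\Sigma_g\times Y$ is flat along $\Sigma_g$ if and only if
\[
|d|\leq2g-2 .
\]
In that case the holonomy can be taken to be conformal on the fibers.
\end{theorem}

\begin{proof}
If $|d|\leq2g-2$, the circle bundle of $L_d$ has a flat structure with holonomy
in $\operatorname{PSL}(2,\R)=\SO_0(2,1)$, see \cite{Go}. This group acts
conformally on $S^n$ through the splitting $\R^{n+1,1}=\R^{2,1}\oplus\R^{n-1}$.
The action extends that of the rotations $R_\theta$ and commutes with $K$. So
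$\SO_0(2,1)$ acts on $E_0=S(\R^2\oplus V)$, and the associated bundle is
$S(L_d\oplus V)$.

Conversely, suppose that the bundle is flat along $\Sigma_g$. We first show that
\begin{equation}\label{weak}
e(V)^{4g+1}\neq0\quad\Longrightarrow\quad|d|\leq2g .
\end{equation}
Let $P\to Y$ be the principal $K$-bundle of $V$, so that $H^*_K(P)=H^*(Y)$ and
$\tau$ becomes $\pm e(V)$. The automorphism group $\mathcal A$ of $E_0$ is the
topological group of equivariant maps $P\to\Homeo(S^n)$. The isomorphisms from
$E_0$ to the restrictions of $S(L_d\oplus V)$ to the slices $\{s\}\times Y$ form
a principal $\mathcal A$-bundle over $\Sigma_g$. It is induced from $L_d$ by
$\theta\mapsto R_\theta$, and by assumption it is flat.

Since the structure group reduces to a circle, the holonomies of the $2g$
standard generators can be joined to $e$ by paths in $\mathcal A$. These paths
form an equivariant map $F:P\times[0,1]\to G^{2g}$ with $F_0=(e,\dots,e)$ and
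$w\circ F_1=e$. As in \cite{Mi}, the loop $w\circ F$ in $\mathcal A$ represents
the clutching class of the bundle. So it is homotopic to
$t\mapsto R_{\pm2\pi dt}$.

Take $\alpha$ from Theorem~\ref{relation} with $N=g$. We have $F_0^*\alpha=0$, so
Lemma~\ref{cross} gives $F_1^*\alpha=\pm d\tau$. Moreover
$F_1^*\psi_i=F_0^*\psi_i=0$. The relation therefore pulls back to
\[
\prod_{j=-2g}^{2g}(d-j)\cdot e(V)^{4g+1}=0,
\]
which proves \eqref{weak}.

Finally pass to a connected threefold cover of $\Sigma_g$. It has genus $3g-2$,
the bundle $L_d$ pulls back to $L_{3d}$, and $4(3g-2)+1=12g-7$. So \eqref{weak}
gives $3|d|\leq6g-4$. Since $d$ is an integer, $|d|\leq2g-2$.
\end{proof}

Some hypothesis on $V$ is necessary. If $V$ is trivial, then $L_d\oplus V$ is
trivial for every even $d$.

\begin{example}
Let $V$ be the tautological complex line bundle over $\mathbb{CP}^{17}$. The
$S^3$-bundle $S(L_d\oplus V)$ over $\Sigma_2\times\mathbb{CP}^{17}$ is flat along
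$\Sigma_2$ exactly for $|d|\leq2$.
\end{example}

The inequality is also sharp among bundles which are flat in all directions, over
an aspherical base.

\begin{corollary}\label{asph}
For every $g\geq1$ and every odd $n\geq3$ there are a closed aspherical manifold
$Y$ and a vector bundle $V\to Y$ of rank $n-1$ with the following property. The
bundle $S(L_d\oplus V)$ over $\Sigma_g\times Y$ has a flat structure with
holonomy in $\Homeo(S^n)$ if and only if $|d|\leq2g-2$.
\end{corollary}

\begin{proof}
Let $\Homeo(S^{n-2})^\delta$ denote the group with the discrete topology. By a
theorem of Thurston \cite{Th}, see \cite{Mc}, the map
$B\Homeo(S^{n-2})^\delta\to B\Homeo(S^{n-2})$ has acyclic homotopy fiber. So its
pullback $Z\to BK$ is a homology equivalence, and $\tau^{12g-7}$ is non-zero on
$Z$. By Thom's theorem this class is non-zero on some closed oriented manifold
mapping to $Z$. That manifold receives a map of degree one from a closed
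aspherical manifold $Y$, by \cite{DJ}. Let $V$ be the bundle classified by
$Y\to Z\to BK$.

Then $e(V)^{12g-7}\neq0$, so the inequality is necessary by Theorem~\ref{MW}. By
construction $S(V)$ is flat as a topological bundle. If $|d|\leq2g-2$, then
$S(L_d)$ is flat too, and hence so is their fiberwise join $S(L_d\oplus V)$.
\end{proof}

\end{document}
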